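\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}

\newtheorem{te}{Theorem}[section]
\newtheorem{pr}[te]{Proposition}
\newtheorem{lem}[te]{Lemma}
\newtheorem{de}[te]{Definition}
\newtheorem{Qu}[te]{Question}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\os}{\mathcal{O}}
\newcommand{\e}{\mathcal{E}}
\newcommand{\f}{\mathcal{F}}
\newcommand{\g}{\mathcal{G}}
\newcommand{\id}{\mathcal{I}}
\newcommand{\n}{\mathcal{N}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}

\title{Rank $2$ aCM and Ulrich bundles on all smooth Fano double coverings of $\p^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every smooth complex double covering of $\p^3$ branched in degree $4$ or $6$ carries rank $2$ aCM bundles of all the possible types, Ulrich bundles included. In each stable case the moduli space has a generically smooth component of the expected dimension. In degree $6$ this was known for a general branch surface. We deduce that every smooth sextic double solid has stable Ulrich bundles exactly in the even ranks. In degree $8$ we obtain Ulrich sheaves of rank $4$ on every integral double covering; whether rank $2$ always occurs there remains open.
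\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns aCM and Ulrich bundles of low rank on double coverings of $\p^3$. Let $X$ be a smooth projective variety of dimension $n$, polarised by an ample and globally generated divisor $H$. A vector bundle $\e$ on $X$ is \emph{arithmetically Cohen--Macaulay} (aCM) if its twists have no cohomology in degrees $1,\dots,n-1$. It is \emph{Ulrich} if $\e(-1),\dots,\e(-n)$ have no cohomology at all. Eisenbud and Schreyer \cite{ES} asked whether Ulrich bundles always exist and how small their rank can be; see \cite{Bea} for a survey. Anghel \cite{An} has recently shown that they need not exist.

For prime Fano threefolds with very ample anticanonical class both questions are settled. Brambilla and Faenzi \cite{BF} constructed the rank $2$ aCM bundles, assuming in part of the range that $X$ contains a line with normal bundle $\os\oplus\os(-1)$. Ciliberto, Flamini and Knutsen \cite{CFK} removed this assumption and found all the ranks of Ulrich bundles. These works leave out the sextic double solid, whose anticanonical map has degree $2$.

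Let $f:X\to\p^3$ be a \emph{double solid}, that is, a double covering with equation $t^2=b$ for a form $b$ of degree $2m$. When $X$ is smooth, Ulrich bundles of some rank exist by \cite{KNP}, and Vacca \cite{Va} proved that each non-split rank $2$ aCM bundle has a twist $\e$ with
\begin{equation}\label{type}
f_*\e\cong\os\oplus\os(\alpha-m)\oplus\os(\beta-m)\oplus\os(\alpha+\beta-2m),\qquad 1\le\alpha\le\beta\le m.
\end{equation}
We say that $\e$ has \emph{type} $(\alpha,\beta)$. The Ulrich bundles are those of type $(m,m)$. The main existence result of that paper is the following.

\medskip
\noindent\textbf{Theorem} (\cite[Thm. 1.3]{Va}).
\textit{For $m=2,3,4$ and $b$ general, every type occurs. For the stable types the moduli space has a generically smooth component of the expected dimension.}
\medskip

A footnote in \cite{Va} predicts that, for Ulrich bundles on sextic double solids, the generality of $b$ is unnecessary. We confirm this. In fact we remove the assumption from the entire statement in the Fano range.

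\begin{te}\label{A}
Let $X$ be any smooth complex double solid with $m\in\{2,3\}$. For all $1\le\alpha\le\beta\le m$ there is a rank $2$ aCM bundle $\e$ of type $(\alpha,\beta)$ on $X$. If $(m,\alpha,\beta)\ne(3,1,1)$, it can be chosen with $\Ext^2(\e,\e)=0$.

In particular, for each stable type, that is for $\alpha+\beta>m$, the moduli space has a generically smooth component of the expected dimension:
\[
\begin{array}{c|cc|cccc}
m&2&2&3&3&3&3\\ \hline
(\alpha,\beta)&(1,2)&(2,2)&(1,3)&(2,2)&(2,3)&(3,3)\\
\text{dimension}&3&5&2&4&5&6
\end{array}
\]
\end{te}

In terms of polynomials, the last column implies that the equation of every smooth sextic surface is a sum of five squares of cubics.

The substance of the theorem is the case $m=3$. The case $m=2$ is essentially known (see \cite{Vo,Fa}) and takes only a few lines here. For $\alpha\ne\beta$ or $\alpha=\beta=1$, existence on arbitrary $X$ is stated in \cite[Prop. 6.3]{Va}, without the vanishing of $\Ext^2$. The projective parameter space used there contains, when $\alpha\ge2$, pairs of forms with a common factor. We therefore do not rely on that statement and treat every type.

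The next result was obtained for general $X$ in \cite{VaT}. It is the genus $2$ analogue of \cite[Thm. 1.3]{CFK}.

\begin{te}\label{B}
A smooth sextic double solid carries an Ulrich bundle of rank $r>0$ if and only if $r$ is even. For each $h\ge1$, the moduli space of stable Ulrich bundles of rank $2h$ has a generically smooth component of dimension $5h^2+1$.
\end{te}

For $m=4$ we are not able to decide whether rank $2$ Ulrich bundles exist on every smooth $X$. We prove a weaker bound, which needs neither generality nor smoothness.

\begin{te}\label{C}
Every complex octic form in four variables equals $p_1q_1+p_2q_2+p_3q_3$ for suitable quartics $p_i,q_i$. Hence every integral octic double solid carries an Ulrich sheaf of rank $4$.
\end{te}

By \cite{Va}, a bundle of type $(\alpha,\beta)$ comes from an identity $b=p^2+c_1q_1+c_2q_2$. Such identities may diverge when $b$ specialises, so one cannot simply pass to the limit from the general case. Instead we keep $b$ fixed, write down explicit solutions at infinity, and deform them to actual solutions. This is a polynomial counterpart of the deformation of non-locally free sheaves in \cite{BF}. The idea of raising $c_2$ one line at a time comes from \cite{BF,CFK}. The main difficulty is that the scheme of lines on a special $X$ can have non-reduced components and can contain cones. We show that the deformation parameter itself kills the obstruction carried by a line.

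\medskip
\noindent\textbf{Structure of the paper.}
Section 2 recalls the dictionary between bundles, curves and polynomials. Section 3 studies lines and conics on an arbitrary smooth sextic double solid. The two deformation arguments are in Section 4. Theorems \ref{A} and \ref{B} are proved in Section 5, and Theorem \ref{C} in Section 6.

\medskip
\noindent\textbf{Notation.}
We work over $\C$. We write $S=\bigoplus S_d$ for the coordinate ring of $\p^3$, and $B=\{b=0\}$ for the branch surface. The double solid is $X=\{t^2=b\}\subset\p(1,1,1,1,m)$, its involution is $\iota$, and $H=f^*\os(1)$. Until Section 6, $B$ is smooth and $m\in\{2,3\}$. Then $\mathrm{Pic}(X)=\mathbb ZH$ and $K_X=(m-4)H$. All plane sections of $B$ are reduced, because its Gauss map is finite.

\section{Rank $2$ aCM bundles on double solids}

\begin{de}
A \textbf{decomposition of type} $(\alpha,\beta)$, where $1\le\alpha\le\beta\le m$, is an identity of forms
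\[b=\phi_{\alpha,\beta}(p,c_1,c_2,q_1,q_2):=p^2+c_1q_1+c_2q_2,\qquad \deg c_1=\alpha,\quad\deg c_2=\beta.\]
It is \textbf{unobstructed} if the ideal $J=(p,c_1,c_2,q_1,q_2)$ contains $S_{2m}$. Equivalently, the differential of $\phi_{\alpha,\beta}$ is surjective at that point.
\end{de}

As $b\in J^2$ and $B$ is smooth, $J$ has no zeros in $\p^3$. For the same reason $b$ is never of the form $p^2+gh$ with $g,h$ of positive degree. Hence $c_1,c_2$ are coprime, and $f$ maps
\[Y=\{c_1=c_2=0,\ t=p\}\subset X\]
isomorphically onto a complete intersection. We call $Y$ a \textbf{curve of type} $(\alpha,\beta)$. The ideal $J=J_Y$ depends only on $Y$, so we also speak of unobstructed curves.

\begin{te}[{\cite[Thm. 5.4, Cor. 5.5, Cor. 5.6]{Va}}]\label{serre}
A curve $Y\subset X$ of type $(\alpha,\beta)$ is the zero locus of a section of a rank $2$ aCM bundle $\e$ satisfying \eqref{type}. There is an exact sequence
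\[0\to\os_X\to\e\to\id_Y(\gamma)\to0,\qquad\gamma=\alpha+\beta-m.\]
The bundle $\e$ is slope-stable if and only if $\gamma>0$, and Ulrich if and only if $\alpha=\beta=m$.
\end{te}

The following computation is that of \cite[Lem. 6.5, Lem. 6.7]{Va}. We repeat it because we need it for a given $X$.

\begin{lem}\label{normal}
We have $H^1(\n_{Y/X})\cong(S/J_Y)_{2m}$ and $\chi(\n_{Y/X})=(4-m)\alpha\beta$. If $Y$ is unobstructed, then $\Ext^2(\e,\e)=0$. If moreover $\gamma>0$, then $\Ext^3(\e,\e)=0$ and
\[\ext^1(\e,\e)=(4-m)\alpha\beta+1-h^0(\e).\]
\end{lem}

\begin{proof}
The identity $t^2-b=(t-p)(t+p)-c_1q_1-c_2q_2$ gives the exact sequence
\begin{equation}\label{N}
0\to\n_{Y/X}\to\os_Y(m)\oplus\os_Y(\alpha)\oplus\os_Y(\beta)\xrightarrow{(2p,\,-q_1,\,-q_2)}\os_Y(2m)\to0.
\end{equation}
The middle term has no $H^1$, since $\omega_Y=\os_Y(\alpha+\beta-4)$ and $m\le3$. This identifies $H^1(\n_{Y/X})$. Riemann--Roch gives $\chi(\n_{Y/X})=-K_X\cdot Y$.

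Now consider the sequences
\[0\to\e(-\gamma)\to\e\otimes\e^\vee\to\e\otimes\id_Y\to0,\qquad 0\to\e\otimes\id_Y\to\e\to\n_{Y/X}\to0.\]
As $\e$ is aCM, they give $\Ext^2(\e,\e)\hookrightarrow H^2(\e\otimes\id_Y)\cong H^1(\n_{Y/X})$. For $\gamma>0$ they also give $h^0(\e\otimes\id_Y)=1$ and $\ext^1(\e,\e)=h^1(\e\otimes\id_Y)$, whence the formula. The vanishing of $\Ext^3$ follows from stability and Serre duality.
\end{proof}

\section{Lines and conics on sextic double solids}

In this section $m=3$.

\subsection{Families of lines}

A \textbf{line} in $X$ is a curve of type $(1,1)$. Its image is a \textbf{tritangent line}, meaning a line of $\p^3$ on which $b$ is a square. Each tritangent line has one or two lifts to $X$. Only finitely many of them lie on $B$, since a line on $B$ has self-intersection $-4$.

\begin{lem}\label{lines}
\begin{enumerate}
\item The scheme of lines in $X$ is non-empty and of pure dimension $1$.
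\item An irreducible one-parameter family of tritangent lines in a plane $\Pi$ is the pencil through a point $v$, and then $B\cap\Pi$ consists of six distinct lines through $v$.
\end{enumerate}
\end{lem}

\begin{proof}
(2) The curve $B\cap\Pi$ is reduced. If the family has no base point, then by biduality its general member is transversal to this curve, except for at most one simple tangency. Such a line is not tritangent. So there is a base point $v$. A general line through $v$ is transversal to the curve away from $v$. Being tritangent, it meets the curve only at $v$.

(1) The sextics having a tritangent line form a closed subset of $S_6$, since squares of binary cubics form a closed cone. This subset is dense: the binary forms $s^3,u^5,s^2u^3$ generate all binary sextics, so $\phi_{1,1}$ has surjective differential somewhere. Thus $X$ contains lines, and each component of their scheme has dimension at least $\chi(\n_{L/X})=1$.

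As $\deg\n_{L/X}=-1$, the lines do not cover $X$. A family of dimension at least $2$ would therefore map onto the family of all lines in a plane, contradicting (2).
\end{proof}

We say that a component $\Gamma$ of the scheme of lines has \textbf{vertex} $v\in\p^3$ if $v\in f(L)$ for all $L\in\Gamma$. A component has at most one vertex.

\begin{lem}\label{cones}
Suppose that infinitely many tritangent lines pass through $v$. Then at least two of them are limits of tritangent lines not passing through $v$.
\end{lem}

\begin{proof}
Take coordinates $x,y,z,w$ with $v=(0:0:0:1)$. In the chart $z=1$ consider the lines
\[x=x_0+\xi w,\qquad y=y_0+\eta w.\]
Those through $v$ are given by $\xi=\eta=0$.

\textbf{Case 1: $v\notin B$.}
After scaling $w$, write $b=p^2+r$ with $p=w^3+\cdots$ and $\deg_wr\le2$. A line through $v$ is tritangent exactly when $r$ vanishes on it. So $r$ has a non-constant factor $g(x,y,z)$. Smoothness of $B$ forces $r=g$, up to a scalar, and forces the plane sextic $g=0$ to be smooth. This sextic has $72$ flexes, counted with multiplicities at most $4$, so it has at least two distinct ones. Near any one of them, write it as a graph $y=\psi(x)$.

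On our lines $g=\sum\gamma_kw^k$, with $\gamma_k$ homogeneous of degree $k$ in $(\xi,\eta)$. There is a unique cubic $\tilde p(w)$ near $p$ such that $b-\tilde p^2$ has degree at most $2$ in $w$. The coefficients of $\tilde p-p$ lie in $(\xi,\eta)^3$. The tritangent lines are therefore cut out by three equations
\[\gamma_k+(\text{terms in }(\xi,\eta)^3)=0,\qquad k=0,1,2.\]
The first two give $y_0=\psi(x_0)+O(\xi^3)$ and $\eta=\psi'(x_0)\xi+O(\xi^3)$. Up to a unit, the third becomes
\[\xi^2\bigl(\psi''(x_0)+O(\xi)\bigr)=0.\]
At the flex $\psi''$ has an isolated zero. So the second factor defines a curve through that point which is not contained in $\xi=0$.

\textbf{Case 2: $v\in B$.}
Tritangent lines through $v$ lie in the tangent plane at $v$, say $x=0$. By Lemma \ref{lines}(2), $b=g(y,z)+xq$, where $g$ has six distinct roots, and $q(v)\ne0$ by smoothness. We may assume that $g(y)=g(y,1)$ has degree $6$. Put $h=\sqrt g$.

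Let $g(y_0)\ne0$ and let $x_0,\xi,\eta$ be small. The line is tritangent exactly when the coefficients of $w^4,w^5,w^6$ in the Taylor series of $\sqrt b$ vanish. Modulo $(x_0,\xi)$, the coefficient of $w^k$ is $\eta^kh^{(k)}(y_0)/k!$. Since $q(v)\neq0$, the linear parts in $(x_0,\xi)$ of the coefficients of $w^5$ and $w^6$ are independent. These two equations give $x_0,\xi=O(\eta^5)$, and the remaining one becomes
\[\eta^4\bigl(h^{(4)}(y_0)+O(\eta)\bigr)=0.\]
As in Case 1, it suffices to find two isolated zeros of $h^{(4)}$.

Write $h^{(4)}=P/g^{7/2}$, where $P$ is a polynomial not vanishing at the roots of $g$. Since $g$ is not a square, one of the terms $y^{-1},y^{-2},y^{-3}$ occurs in the expansion of $h$ at infinity. Hence $\deg P\ge14$. For the same reason $h^{(4)},h^{(5)},h^{(6)}$ have no common zero. So $P$ has at least seven distinct roots.
\end{proof}

The next statement plays the role of \cite[Prop. 2.1]{CFK}.

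\begin{pr}\label{three}
There are components $\Gamma_0,\Gamma_1,\Gamma_2$ of the scheme of lines, not necessarily distinct, such that:
\begin{enumerate}
\item $f(L_1)\cap f(L_2)=\emptyset$ for general $(L_1,L_2)\in\Gamma_1\times\Gamma_2$;
\item no vertex of $\Gamma_1$ or $\Gamma_2$ is a vertex of $\Gamma_0$.
\end{enumerate}
\end{pr}

\begin{proof}
If some component has no vertex, take all three equal to it. Pairwise incident lines are concurrent or coplanar, so (1) follows from Lemma \ref{lines}(2).

Otherwise, let $\Gamma_0$ have vertex $v_0$. The two lines of Lemma \ref{cones} come from components $\Gamma_1,\Gamma_2$ with vertices $v_1,v_2\neq v_0$. These vertices lie on distinct lines through $v_0$, so $v_1\ne v_2$. Suppose (1) fails. Then the plane spanned by $v_2$ and a general $f(L_1)$ contains every $f(L_2)$. This plane is thus independent of $L_1$ and contains both families. By Lemma \ref{lines}(2) we get $v_1=v_2$, a contradiction.
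\end{proof}

\begin{lem}\label{ribbon}
Let $L\subset X$ be an obstructed line with $f(L)\not\subset B$. Then $L=\{x=y=0,\ t=p_L\}$ for linear forms $x,y$ and a cubic $p_L$ such that
\[b=p_L^2+xq+y^2r,\]
with $p_L,q$ coprime on $f(L)$. The space $(S/J_L)_6$ has dimension $1$. Every first order deformation of $L$ in $X$ maps into the double line $\widehat L=\{x=y^2=0,\ t=p_L\}$.
\end{lem}

\begin{proof}
Write $b=p^2+xq_1+yq_2$. By Serre duality, $h^0(\n_{L/X}(-1))=h^1(\n_{L/X})>0$. As $p\ne0$ on $L$, sequence \eqref{N} shows that a non-trivial constant combination of $q_1,q_2$ is divisible by $p$ on $L$. Changing $x,y$, we may assume $q_2=gp$ on $L$. Then $p_L=p+yg/2$ gives the required expression.

The forms $p_L,q$ are coprime on $L$ because $J_L$ has no zeros. Their degrees are $3$ and $5$, so $S/J_L$ has its one-dimensional socle in degree $6$. A section $(\dot p,\dot x,\dot y)$ of $\n_{L/X}$ satisfies $2p_L\dot p=q\dot x$ with $\dot x$ linear. Hence $\dot x=\dot p=0$, which proves the last claim.
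\end{proof}

\subsection{Conics}

\begin{pr}\label{conics}
$X$ contains two unobstructed curves of type $(1,2)$ with disjoint images.
\end{pr}

\begin{proof}
A general deformation of a free rational curve avoids any given curve \cite[II.3.7]{Ko}. So it suffices to find one smooth free curve of type $(1,2)$.

Parametrise a smooth conic $\{c_1=c_2=0\}$ by $(s:u)$. Choose forms $p,q_1,q_2$ of degrees $3,5,4$ restricting to $s^6,s^4u^6,u^8$. After twisting by $\os_{\p^1}(-1)$, the last map of \eqref{N} is bijective on sections. Its kernel is therefore $\os_{\p^1}^2$. This condition is open, and it makes $\phi_{1,2}$ a submersion. Hence smooth curves of type $(1,2)$ sweep out a dense subset of a general sextic double solid.

By properness of the relative space of stable maps, a general point $o\in X$ lies on a stable map $\nu$ which is a limit of such curves. As $o$ lies on no line, the source of $\nu$ is irreducible and $\nu$ is birational onto its image. As $o$ is general, $\nu$ is free \cite[II.3.10]{Ko}. So the space of pairs $(b',\nu':\p^1\to X_{b'})$ is smooth of dimension $84+5$ at $(b,\nu)$.

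Either $f\circ\nu$ embeds $\p^1$ as a conic, and we are done, or it is a double cover of a line. In the second case $\nu^*t$ is anti-invariant under the covering involution. Pairs of this kind form an irreducible family with $9$ parameters for $f\circ\nu'$, then $3$ for $\nu'^*t$, and $77$ for $b'$. The total is $89$, so $f\circ\nu'$ has a line as image for all pairs near $(b,\nu)$. This contradicts the choice of $\nu$.
\end{proof}

\section{Deforming degenerate decompositions}

We begin with two elementary lemmas.

\begin{lem}\label{border}
Let $T$ be a smooth variety, and let $\Psi:T\times\C\to S_{2m}$ be a morphism whose restriction to $T\times\C^*$ factors through $\phi_{\alpha,\beta}$. Denote by $\ep$ the coordinate on $\C$. Suppose that $\Psi(\tau,0)=b$ and that:
\begin{itemize}
\item[(i)] the differential of $\Psi$ at $(\tau,0)$ is surjective;
\item[(ii)] the set $\{\tau'\in T:\Psi(\tau',0)=b\}$ has codimension at least $\dim S_{2m}$ at $\tau$.
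\end{itemize}
Then $(\tau,0)$ is a limit of points of $\Psi^{-1}(b)$ with $\ep\ne0$ which give unobstructed decompositions of type $(\alpha,\beta)$.
\end{lem}

\begin{proof}
By (i), $\Psi^{-1}(b)$ is smooth of dimension $\dim T+1-\dim S_{2m}$ at $(\tau,0)$. By (ii), $\ep$ does not vanish identically on this germ. At nearby points with $\ep\ne0$ the differential of $\Psi$ is still surjective, hence so is that of $\phi_{\alpha,\beta}$.
\end{proof}

\begin{lem}\label{cramer}
Let $p,q$ be coprime binary forms of positive degree. Suppose $q=e_{11}c_1+e_{12}c_2$ and $gp=e_{21}c_1+e_{22}c_2$. If $\det(e_{ij})\in(p,q)$, then $g\in(c_1,c_2)$.
\end{lem}

\begin{proof}
Modulo $p$ we have $c_1\det e\equiv e_{22}q$ and $c_2\det e\equiv-e_{21}q$. If $\det e\equiv kq$, coprimality gives $e_{22}=kc_1+\mu_2p$ and $e_{21}=-kc_2+\mu_1p$ for some $\mu_1,\mu_2$. Thus $g=\mu_1c_1+\mu_2c_2$.
\end{proof}

\subsection{Two disjoint curves}

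The sheaf-theoretic model for this construction is in \cite{BF}.

\begin{pr}\label{union}
Let $Y_1,Y_2\subset X$ be curves with disjoint images, whose types appear in one column of the table
\[
\begin{array}{c|c|ccc}
m&2&3&3&3\\ \hline
Y_1&(1,1)&(1,2)&(1,1)&(1,1)\\
Y_2&(1,1)&(1,2)&(1,3)&(2,2)\\ \hline
(\alpha,\beta)&(2,2)&(2,3)&(2,2)&(3,3)
\end{array}
\]
Assume that $Y_2=\{c_1=c_2=0,\ t=p\}$ is unobstructed. Assume also that either $Y_1$ is unobstructed, or $m=3$ and $Y_1=L$ is a line as in Lemma \ref{ribbon} with
\begin{equation}\label{T}
p-p_L\notin(c_1,c_2,x,y^2).
\end{equation}
Then $X$ contains an unobstructed curve of type $(\alpha,\beta)$.
\end{pr}

\begin{proof}
\textbf{Step 1: The family.}
Let $\mathfrak a=(a_1,a_2)$ and $\mathfrak c=(c_1,c_2)$ be the ideals of the two images. The four generators form a regular sequence, so $\mathfrak a\cap\mathfrak c=\mathfrak{ac}$. Their degrees add up to $2m$, so $S/(\mathfrak a+\mathfrak c)$ vanishes in degrees above $2m-4$. Therefore
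\begin{equation}\label{CRT}
(S/\mathfrak{ac})_d\cong(S/\mathfrak a)_d\oplus(S/\mathfrak c)_d\qquad\text{for }d\ge m.
\end{equation}
Changing $p$ by an element of $\mathfrak c$, which does not affect \eqref{T}, we can assume $t=p$ on both curves. Then $b=p^2+\sum e_{ij}a_ic_j$ for some forms $e_{ij}$.

Let $T$ be the affine space of all tuples $(a_i,c_j,p,e_{ij})$ of these degrees. Set
\begin{equation}\label{M}
\Psi=p^2+\sum e_{ij}a_ic_j+\ep\det e,\qquad
M=\begin{pmatrix}a_1c_1+\ep e_{22}&a_1c_2-\ep e_{21}\\ a_2c_1-\ep e_{12}&a_2c_2+\ep e_{11}\end{pmatrix}.
\end{equation}
For $\ep\ne0$ we have $\Psi=p^2+\ep^{-1}\det M$. This is a decomposition of type $(\alpha,\beta)$, with curve $\{M_{11}=M_{21}=0,\ t=p\}$. We check the two conditions of Lemma \ref{border}.

\textbf{Step 2: Condition (ii).}
Put $n_1=\dim(S/\mathfrak a)_{2m}$ and $n_2=\dim(S/\mathfrak c)_{2m}$. Consider the smooth family of complete intersections in $\p(1,1,1,1,m)$ having equations of the same shape as $Y_i$. Near $Y_i$, those lying on $X$ have codimension $n_i$. This follows from \eqref{N} if $Y_i$ is unobstructed, and from Lemma \ref{lines}(1) if it is an obstructed line. By \eqref{CRT}, the map $(a_i,c_j,p)\mapsto(Y_1,Y_2)$ is a submersion. Once both curves lie on $X$, the $e_{ij}$ are subject to $\dim(\mathfrak{ac})_{2m}=\dim S_{2m}-n_1-n_2$ independent linear equations. The total codimension is $\dim S_{2m}$.

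\textbf{Step 3: Condition (i).}
Varying the $e_{ij}$ produces $(\mathfrak{ac})_{2m}$. Modulo this space, varying the $a_i$ affects only the first summand of \eqref{CRT}, and varying the $c_j$ only the second. The form $p$ can be varied independently in the two summands. So the differential in the directions of $T$ has cokernel
\[(S/J_{Y_1})_{2m}\oplus(S/J_{Y_2})_{2m}=(S/J_{Y_1})_{2m}.\]
If $Y_1$ is unobstructed we are done.

Otherwise take $(a_1,a_2)=(x,y)$. The cokernel has dimension $1$, and we must show that $\partial\Psi/\partial\ep=\det e$ is not in $J_L$. Write $p_L-p=xg'+yg/2$. Comparing the coefficients of $x$ and $y$ in the two expressions for $b-p^2$, we find on $f(L)$
\[e_{11}c_1+e_{12}c_2=q+2g'p,\qquad e_{21}c_1+e_{22}c_2=gp.\]
If $\det e\in J_L$, Lemma \ref{cramer} gives $g\in(c_1,c_2,x,y)$. Then $p-p_L\in(c_1,c_2,x,y^2)$, contrary to \eqref{T}.
\end{proof}

\subsection{A line and a tangent plane}

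\begin{pr}\label{cubics}
Let $m=3$. Let $\Gamma_0$ be a component of the scheme of lines, and let $V\subset\p^3$ be a set of at most two points, none of them a vertex of $\Gamma_0$. Then $X$ contains an unobstructed curve of type $(1,3)$ whose plane avoids $V$.
\end{pr}

\begin{proof}
\textbf{Step 1: Choice of a plane.}
Take $L\in\Gamma_0$ general. Then $f(L)$ avoids $V$ and meets $B$ in $k\le3$ points. Consider the pencil of planes $\Pi\supset f(L)$. The topological Euler characteristic of $B$ is $108$, and that of a smooth plane sextic is $-18$. Hence
\[\sum_\Pi\bigl(\chi_{\rm top}(B\cap\Pi)+18\bigr)=144+k.\]
A plane sextic is connected and has at most six components, so each summand is at most $25$. Thus the pencil has at least six singular members.

Discard the planes tangent to $B$ at a point of $f(L)$ and those meeting $V$. These are at most five. We are left with a plane $\Pi$ avoiding $V$, whose section is smooth along $f(L)$ and singular at some point $o\notin f(L)$.

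Choose coordinates $x,y,z,\ell$ with $\Pi=\{x=0\}$, $f(L)=\{x=\ell=0\}$ and $o=\{x=y=z=0\}$. Then
\[b=xr+p^2+\ell q,\qquad p\in\C[y,z]_3,\quad q\in(y,z)^2,\quad r(o)\ne0,\]
and $p,q$ are coprime on $f(L)$. Choose $u_1,u_2\in\C[y,z]_2$ and cubics $e_0,e_1,e_2$ with
\begin{equation}\label{pq}
p=yu_2-zu_1,\qquad q=y(ze_1-ye_2)+z(ye_1-ze_0).
\end{equation}

\textbf{Step 2: The family.}
Let $T$ parametrise the bases $x,y,z,\ell$ of $S_1$ together with arbitrary $r\in S_5$, $u_i\in S_2$, $e_i\in S_3$. Define $p,q$ by \eqref{pq}, and put
\[
c_0=\frac{\ell y^2}{\ep}+2yu_1+\ep e_0,\qquad
c_1=\frac{\ell yz}{\ep}+yu_2+zu_1+\ep e_1,\qquad
c_2=\frac{\ell z^2}{\ep}+2zu_2+\ep e_2.
\]
The poles cancel in the type $(1,3)$ expression $\Psi=c_1^2+xr-c_0c_2$. Indeed
\[\Psi=xr+p^2+\ell q+2\ep\Delta+\ep^2(e_1^2-e_0e_2),\qquad\Delta=u_1(ze_1-ye_2)+u_2(ye_1-ze_0).\]
We apply Lemma \ref{border} at the point of $T$ found in Step 1.

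\textbf{Step 3: Condition (i).}
Varying $r$ and the $e_i$ produces the degree $6$ part of the ideal $I=(x)+\ell(y,z)^2$. Put $I'=(x)+(y,z)^2$. Restriction to $f(L)$ identifies $(I'/I)_6$ with $\C[y,z]_6$.

Varying the $u_i$ and $\ell$ produces elements of $I'$ whose restrictions span the hyperplane $(p,q)_6\subset\C[y,z]_6$. Varying $\ep$ produces $\Delta\in I'$. By \eqref{pq} and Lemma \ref{cramer} with $g=1$, the restriction of $\Delta$ is not in this hyperplane. So the image of the differential contains $I'_6$. Finally, varying $x$ produces $rS_1$, which surjects onto $(S/I')_6$ because $r(o)\ne0$.

\textbf{Step 4: Condition (ii).}
The data $x,y,z,\ell,u_1,u_2$ determine a line $L=\{x=\ell=0,\ t=p\}$ in $\p(1,1,1,1,3)$, a plane $\Pi\supset f(L)$, and a point $o\in\Pi\setminus f(L)$. This defines a submersion onto a variety of dimension $8+1+2=11$.

If $\Psi=b$ and $\ep=0$, then $L\subset X$ and $B\cap\Pi$ is singular at $o$. By Bertini's theorem and the reducedness of plane sections, each line of $X$ occurs in finitely many such triples. So these triples have codimension at least $10$. The forms $r,e_i$ are then subject to $\dim I_6=74$ independent linear equations. The total codimension is at least $84=\dim S_6$.

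The decompositions given by Lemma \ref{border} have planes close to $\Pi$, and so avoid $V$.
\end{proof}

\section{Existence of aCM and Ulrich bundles on Fano double solids}

\subsection{Rank $2$}

It remains to add two lines to a plane cubic while keeping control of condition \eqref{T}.

\begin{pr}\label{ulrich}
Every smooth sextic double solid contains unobstructed curves of types $(2,2)$ and $(3,3)$.
\end{pr}

\begin{proof}
\textbf{Step 1: Setup.}
Take $\Gamma_0,\Gamma_1,\Gamma_2$ as in Proposition \ref{three}. Proposition \ref{cubics} gives an unobstructed decomposition
\[b=p^2+\ell r+cc',\qquad\deg\ell=1,\quad\deg c=\deg c'=3,\]
whose plane $\Pi=\{\ell=0\}$ contains no vertex of $\Gamma_1$ or $\Gamma_2$. Put $\Sigma=f^{-1}(\Pi)$. For $i=1,2$, a general $L\in\Gamma_i$ is not contained in $\Sigma$, by Lemma \ref{lines}(2). So it meets $\Sigma$ in one point $s(L)$. This point moves with $L$, since $\Pi$ contains no vertex, and describes an irreducible curve $\sigma_i\subset\Sigma$.

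On any irreducible curve $C\subset\Pi$, the restrictions of $p,c,c'$ span a space of dimension at least $2$. Otherwise, with $A=S/I_C$, unobstructedness would give $\dim A_6\le\dim A_3+\dim A_1$. This fails for a line ($7>4+2$) and for a conic ($13>7+3$). It also fails in higher degree, where $\dim A_6\ge18>10+3$.

For $\lambda\in\C$ put
\[p_\lambda=p+\lambda c,\qquad c'_\lambda=c'-2\lambda p-\lambda^2c.\]
Then $b=p_\lambda^2+\ell r+cc'_\lambda$ is a decomposition with the same ideal $J$. For general $\lambda$, the form $c'_\lambda$ does not vanish identically on $\sigma_1$ or $\sigma_2$. After one such substitution and an exchange of the two cubics, we may assume the same of $c$.

Consider the rational functions $\varphi_\pm=(t\pm p)/c$ on $\Sigma$. They cannot both be constant on $\sigma_i$, because $2p=(\varphi_+-\varphi_-)c$ and $c'=\varphi_+\varphi_-c$. Moreover $\varphi_\pm\circ\iota=-\varphi_\mp$. Replacing $\Gamma_i$ by $\iota\Gamma_i$ if necessary, we may thus assume that
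\[\varphi_-\text{ is non-constant on }\sigma_1,\qquad\varphi_+\text{ is non-constant on }\sigma_2.\]

Suppose that the general $L\in\Gamma_i$ is obstructed, and use the notation of Lemma \ref{ribbon}. By that lemma, the length two scheme $\zeta=\widehat L\cap\Sigma$ is the tangent vector to $\sigma_i$ at $s(L)$. We have $t=p_L$ on $\zeta$, and $(S/(\ell,x,y^2))_3=H^0(\os_\zeta(3))$. For cubics $P,Q$ with $Q(s(L))\ne0$, this gives the following criterion:
\begin{equation}\label{span}
d\Bigl(\frac{t-P}{Q}\Big|_{\sigma_i}\Bigr)\ne0\text{ at }s(L)\quad\Longrightarrow\quad Q,\ P-p_L\text{ form a basis of }(S/(\ell,x,y^2))_3.
\end{equation}

\textbf{Step 2: Type $(2,2)$.}
Let $Y=\{\ell=c=0,\ t=p\}$, and let $L_1\in\Gamma_1$ be general, with image $\{a_1=a_2=0\}$. The two images are disjoint because $c(s(L_1))\ne0$. If $L_1$ is obstructed, then \eqref{T} holds by \eqref{span} with $(P,Q)=(p,c)$. Proposition \ref{union} therefore produces a sequence of unobstructed curves $Y_\ep$ of type $(2,2)$, with $\ep\to0$.

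We need the limits of their equations. Put $\lambda=\varphi_-(s(L_1))$. This is a general complex number, since $\varphi_-$ is non-constant on $\sigma_1$. In the proof of Proposition \ref{union} we chose a cubic $P$ equal to $t$ on both $Y$ and $L_1$. Evaluating at $s(L_1)$ shows that $P\equiv p_\lambda$ modulo $\ell$. The identity
\[b=P^2+\ell(e_{11}a_1+e_{21}a_2)+c(e_{12}a_1+e_{22}a_2)\]
then shows that $Q:=e_{12}a_1+e_{22}a_2\equiv c'_\lambda$ modulo $\ell$. We have $Y_\ep=\{M_{11}=M_{21}=0,\ t=P_\ep\}$, and by \eqref{M}
\begin{equation}\label{limits}
P_\ep\to P,\qquad M_{11}\to a_1\ell,\qquad M_{21}\to a_2\ell,\qquad Q_\ep:=\ep^{-1}(a_2M_{11}-a_1M_{21})\to Q.
\end{equation}
In the definition of $Q_\ep$, the $a_i$ take their values at the moving point of $T$.

\textbf{Step 3: Type $(3,3)$.}
With $L_1$ fixed, take $L_2\in\Gamma_2$ general. Its image misses $f(L_1)$, and $c'_\lambda(s(L_2))\ne0$. So $a_1\ell,a_2\ell,Q$ have no common zero on $f(L_2)$. By \eqref{limits}, $f(Y_\ep)\cap f(L_2)=\emptyset$ for small $\ep$. If $L_2$ is unobstructed, Proposition \ref{union} applies at once.

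Otherwise let $x,y,p_{L_2}$ be as in Lemma \ref{ribbon}, and put $R=(S/(x,y^2))_3$, a space of dimension $7$. On $\Sigma$ we have
\[\frac{t-P}{Q}=\frac{t-p_\lambda}{c'_\lambda}=\frac1{\varphi_++\lambda},\]
and this function is non-constant on $\sigma_2$. By \eqref{span}, $Q$ and $P-p_{L_2}$ span $R$ modulo $\ell S_2$. Since $S/(a_1,a_2,x,y^2)$ vanishes in degree $2$, the spaces $\ell S_2$ and $a_1\ell S_1+a_2\ell S_1$ have the same image in $R$. Spanning is an open condition, so by \eqref{limits}
\[M_{11}S_1,\quad M_{21}S_1,\quad Q_\ep,\quad P_\ep-p_{L_2}\]
span $R$ for small $\ep$. The first three lie in $(M_{11},M_{21})_3$. The image of this space in $R$ has dimension at most $2\dim(S/(x,y^2))_1=6$. Hence $P_\ep-p_{L_2}\notin(M_{11},M_{21},x,y^2)$. This is condition \eqref{T} for the pair $(L_2,Y_\ep)$, and Proposition \ref{union} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
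By Theorem \ref{serre} and Lemma \ref{normal}, it suffices to find a curve of each type, unobstructed unless $(m,\alpha,\beta)=(3,1,1)$. Indeed, a stable bundle with $\Ext^2(\e,\e)=0$ is a smooth point of its moduli space. The dimension there is $\ext^1(\e,\e)$, and the table follows from Lemma \ref{normal} and \eqref{type}.

Let $m=3$. Type $(1,1)$ is given by Lemma \ref{lines}, type $(1,2)$ by Proposition \ref{conics}, and type $(1,3)$ by Proposition \ref{cubics}. Type $(2,3)$ follows from Propositions \ref{conics} and \ref{union}. Types $(2,2)$ and $(3,3)$ are Proposition \ref{ulrich}.

Let $m=2$. For a point $v=(0:0:0:1)\notin B$, write $b=p^2+r_3w+r_4$ with $r_3,r_4\in\C[x,y,z]$. A common zero of $r_3,r_4$ in $\p^2$ gives a line through $v$ on which $b$ is a square. So curves of type $(1,1)$ cover $X$. By \cite[II.3.10, II.3.7]{Ko} there are two free, hence unobstructed, ones with disjoint images. Proposition \ref{union} then gives type $(2,2)$.

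Finally, the preimage of a general plane $\{\ell=0\}$ is a del Pezzo surface of degree $2$. A smooth fibre of one of its conic bundles is a curve of type $(1,2)$. In the corresponding decomposition $b=p^2+\ell r+cc'$, the quadrics $p,c,c'$ have no common zero on the plane, because the plane section of $B$ is smooth. They therefore generate all ternary quartics, and the decomposition is unobstructed.
\end{proof}

\subsection{Higher rank}

We use the method of extensions from \cite{CH}, applied in the same way in \cite{CFK,VaT}. Recall that Ulrich bundles are semistable and that their Jordan--H\"older factors are Ulrich \cite[Thm. 2.8]{Va}. Being Ulrich is preserved by extensions and by small deformations.

\begin{proof}[Proof of Theorem \ref{B}]
An Ulrich bundle of rank $r$ has $c_1\cdot H^2=3r$ \cite[Thm. 2.8]{Va}. Since $c_1\in\mathbb ZH$ and $H^3=2$, the rank is even.

Let $\e_1$ be a rank $2$ Ulrich bundle as in Theorem \ref{A}, so that $\chi(\e_1,\e_1)=-5$. Let $\f\not\cong\e_1$ be a small deformation of it. We construct by induction stable Ulrich bundles $\e_h$, numerically equivalent to $\e_1^{\oplus h}$, with
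\[\Ext^2(\e_h\oplus\f,\e_h\oplus\f)=0.\]
For $h=1$ this holds by semicontinuity. Note that $\Ext^3$ vanishes between any two Ulrich bundles, by Serre duality and semistability. So $\e_h$ is a smooth point of its moduli space, of dimension $5h^2+1$, and $\ext^1(\f,\e_h)=5h$.

Take a non-split extension $0\to\e_h\to\g\to\f\to0$. The two ends are stable and not isomorphic. Hence $\g$ is simple, and $\e_h$ is its only proper non-zero subsheaf with the same reduced Hilbert polynomial. Also $\Ext^2(\g\oplus\f,\g\oplus\f)=0$, so $\g$ has a smooth deformation space of dimension $5(h+1)^2+1$.

By properness of the relative Quot scheme, a non-stable small deformation of $\g$ is an extension of a small deformation of $\f$ by one of $\e_h$. Such bundles depend on at most
\[(5h^2+1)+6+(5h-1)<5(h+1)^2+1\]
parameters. A general small deformation of $\g$ is therefore stable, and we take it as $\e_{h+1}$.
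\end{proof}

\section{Octic double solids}

For $m=4$ the expected dimension of the moduli spaces is $0$, which leaves no room for the deformations of Section 4. In rank $4$ we can instead deform a decomposition of the zero polynomial. The six quartics below define a morphism from $\p^3$ to the quadric $Gr(2,4)$. Morphisms of this degree also arise from the instanton bundles of \cite{ACM}.

\begin{proof}[Proof of Theorem \ref{C}]
Consider the map $\psi:(S_4)^6\to S_8$ given by $(p_i,q_i)\mapsto\sum_{i=1}^3p_iq_i$. Its image is stable under multiplication by scalars. So it suffices to find a point of $\psi^{-1}(0)$ where the differential is surjective, since the image then contains a neighbourhood of $0$.

Put $u=xy$ and $v=zw$. Then
\[x^4\cdot y^4+z^4\cdot w^4-(u^2+\sqrt2\,uv+v^2)\cdot(u^2-\sqrt2\,uv+v^2)=0.\]
At this point the image of the differential is the degree $8$ part of the ideal
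\[(x^4,\ y^4,\ z^4,\ w^4,\ xyzw,\ x^2y^2+z^2w^2).\]
A monomial of degree $8$ divisible by none of the first five generators involves exactly three variables, with exponents $3,3,2$ in some order. By symmetry we may assume it is $x^iy^jz^k$ with $i,j,k\ge2$. Modulo the last generator it equals $-x^{i-2}y^{j-2}z^{k+2}w^2$, a multiple of $z^4$. So the differential is surjective, and hence so is $\psi$.

It follows that $t^2-b$ is always a sum of four products of two forms of weight $4$. By \cite[Thm. 4.5]{Va}, which rests on \cite{HUB}, an integral double covering whose equation is a sum of $s$ such products has an Ulrich sheaf of rank $2^{s-2}$. Here this rank is $4$.
\end{proof}

A smooth octic double solid has no Ulrich line bundle, since its Picard group is $\mathbb ZH$. The least rank of an Ulrich bundle on it is thus $2$, $3$ or $4$, and it is $2$ for general $b$ by \cite{Va}. We leave the following open.

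\begin{Qu}
Does every smooth octic double solid carry a rank $2$ Ulrich bundle? Equivalently, is the equation of every smooth octic surface a sum of five squares?
\end{Qu}

\begin{thebibliography}{ACM}

\bibitem[An]{An} C. Anghel, \emph{Smooth counterexamples to the Eisenbud--Schreyer--Weyman Ulrich existence problem}, arXiv:2609.02718.

\bibitem[ACM]{ACM} C. Anghel, I. Coand\u a, N. Manolache, \emph{Four generated $4$-instantons}, arXiv:1604.01970.

\bibitem[Bea]{Bea} A. Beauville, \emph{An introduction to Ulrich bundles}, Eur. J. Math. 4 (2018), 26--36.

\bibitem[BF]{BF} M. C. Brambilla, D. Faenzi, \emph{Moduli spaces of rank $2$ ACM bundles on prime Fano threefolds}, Michigan Math. J. 60 (2011); arXiv:0806.2265.

\bibitem[CH]{CH} M. Casanellas, R. Hartshorne, \emph{Stable Ulrich bundles}, with an appendix by F. Geiss and F.-O. Schreyer, Internat. J. Math. 23 (2012).

\bibitem[CFK]{CFK} C. Ciliberto, F. Flamini, A. L. Knutsen, \emph{Elliptic curves, ACM bundles and Ulrich bundles on prime Fano threefolds}, arXiv:2206.09986.

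\bibitem[ES]{ES} D. Eisenbud, F.-O. Schreyer, \emph{Resultants and Chow forms via exterior syzygies}, with an appendix by J. Weyman, J. Amer. Math. Soc. 16 (2003), 537--579.

\bibitem[Fa]{Fa} D. Faenzi, \emph{Even and odd instanton bundles on Fano threefolds of Picard number one}, Manuscripta Math. 144 (2014).

\bibitem[HUB]{HUB} J. Herzog, B. Ulrich, J. Backelin, \emph{Linear maximal Cohen--Macaulay modules over strict complete intersections}, J. Pure Appl. Algebra 71 (1991), 187--202.

\bibitem[Ko]{Ko} J. Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

\bibitem[KNP]{KNP} N. Mohan Kumar, P. Narayanan, A. J. Parameswaran, \emph{Ulrich bundles on double covers of projective spaces}.

\bibitem[Va]{Va} R. Vacca, \emph{Rank $2$ aCM and Ulrich bundles on Fano and Calabi--Yau double coverings of $\p^3$}, arXiv:2510.26850.

\bibitem[VaT]{VaT} R. Vacca, \emph{Ulrich bundles on double coverings of projective space}, PhD thesis, arXiv:2507.09345.

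\bibitem[Vo]{Vo} C. Voisin, \emph{Sur la jacobienne interm\'ediaire du double solide d'indice deux}, Duke Math. J. 57 (1988).

\end{thebibliography}

\end{document}
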